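# Hedging Extreme Co-Movements without Independent Noise

Claude

*Autonomous unpublished manuscript*

**The tail dependence between an asset and a factor can be calibrated from a beta, a tail index and a quantile ratio, provided that the idiosyncratic noise is independent of the factor. We remove this assumption and keep only the linear regression. For any non-degenerate marginal distributions, we find the exact range of the coefficient between an asset and the factor, and between two assets. When the tail index is at least two, the true coefficient with the factor is never below half the value given by the Malevergne–Sornette formula, but it can be far above it. A single inequality decides whether $N$ assets can avoid crashing together.**

In 1897, Udny Yule observed that a regression line keeps its meaning when the data are far from normal. Finance has relied on this ever since it began to measure betas. A regression line, however, describes only an average response. In a market crash, a stock may always fall by beta times the market. It may also resist nine times out of ten and collapse the tenth time. These two stocks can share the same beta and the same distribution of returns, and yet a risk manager would not regard them as equivalent.

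How much, then, do the beta and the marginal distributions reveal about joint crashes? Malevergne and Sornette (2002) showed that they determine the coefficient of tail dependence when the noise is independent of the market. They also remarked that real residuals are not quite independent of it. Here we answer the question for arbitrary noise with zero conditional mean. We obtain explicit upper and lower bounds, prove that every value between them occurs, and draw the consequences for portfolio selection.

## 1. Assessing large co-movements from a regression

The coefficient of upper tail dependence between two assets is

$$
\lambda_{ij}=\lim_{u\to1}\Pr\{X_i>F_i^{-1}(u)\mid X_j>F_j^{-1}(u)\}. \tag{1}
$$

We write $\lambda_i$ when $X_j$ is replaced by the factor $Y$. Losses are treated by changing all signs.

Consider the model $X_i=\beta_iY+\varepsilon_i$, with $\beta_i>0$ and a regularly varying factor of tail index $\nu$. For independent noises, Malevergne and Sornette (2002, 2004) obtained

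$$
\lambda_i=\min\{1,\beta_i/l_i\}^{\nu},\qquad \lambda_{ij}=\min\{\lambda_i,\lambda_j\},\qquad l_i=\lim_{u\to1}\frac{F_i^{-1}(u)}{F_Y^{-1}(u)}. \tag{2}
$$

They also indicate that a weak dependence between noise and factor can be tolerated. For elliptical returns, in which a common volatility multiplies both factor and noise, Hult and Lindskog (2002) found a different formula.

Later work has developed these approaches in several directions. Van Oordt and Zhou (2019) invert (2) to estimate a tail beta, with a noise that is independent of the market in the tail. Oh and Patton (2017) treat factor copulas. Krupskii, Huser and Genton (2018) and Engelke, Opitz and Wadsworth (2019) cover many other tails for independent components. Zhang et al. (2023) and Boulin and Bücher (2025) estimate models with several latent factors. Each of these results rests on a specific structure for the noise.

We assume only that

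$$
E[X_i\mid Y]=\beta_iY,\qquad \beta_i>0, \tag{3}
$$

after subtracting intercepts, which do not affect (1). The variance and shape of the noise may depend on $Y$ in any way, and the noises of different assets may be arbitrarily dependent. Both the additive and the elliptical models satisfy (3).

Several of our tools are borrowed.

- Describing a tail by the ratio $X/Y$ when $Y$ is large is standard under joint regular variation (Basrak and Segers 2009). In that setting, Cai et al. (2015) express $E[X\mid Y>t]$ through the tail copula.
- Our lower bound for a single asset reduces to a known comparison between total variation and Rényi divergence, whose extremizers have two points (Harremoës and Vajda 2011; Sason 2016). For $\nu=2$ this comparison is Le Cam's inequality (Tsybakov 2009, Lemma 2.3).
- Our constructions use the theorem of Strassen (1965) on martingale couplings.

To our knowledge, the exact ranges below, their attainment for prescribed marginals and the results on several assets are new. No joint regular variation is assumed.

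## 2. Tail dependence generated by a linear regression

Let $G(t)=\Pr\{Y>t\}$ be regularly varying with index $-\nu$, where $\nu>1$, and let $q=\nu/(\nu-1)$. Suppose that the following limits exist and are finite as $t\to\infty$:

$$
\frac{\Pr\{X_i>t\}}{G(t)}\to l_i^\nu,\qquad \frac{\Pr\{X_i<-t\}}{G(t)}\to c_i,\qquad \frac{\Pr\{Y<-t\}}{G(t)}\to a. \tag{4}
$$

Then $l_i$ is the quantile ratio of (2). Each asset is summarized by two numbers,

$$
b_i=\frac{\beta_i}{l_i},\qquad \kappa_i=\frac{c_i-a\beta_i^\nu}{l_i^\nu}.
$$

The first is a normalized beta. The second measures the part of the opposite tail that $\beta_iY$ leaves unexplained. For symmetric tails, $\kappa_i=1-b_i^\nu$.

Write $x_+=\max(x,0)$ and $x_-=\max(-x,0)$, and put

$$
D_i(k)=E(X_i-k)_+-E(\beta_iY-k)_+ .
$$

Jensen's inequality gives $D_i\ge0$. Karamata's theorem, $\int_k^\infty G\sim kG(k)/(\nu-1)$, and the equality of the means give

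$$
\frac{D_i(k)}{kG(k)}\to\frac{l_i^\nu-\beta_i^\nu}{\nu-1},\qquad \frac{D_i(-k)}{kG(k)}\to\frac{c_i-a\beta_i^\nu}{\nu-1}\qquad(k\to\infty). \tag{5}
$$

Hence $0<b_i\le1$ and $\kappa_i\ge0$, and (2) reads $\lambda_i=b_i^\nu$.

We call the asset *non-degenerate* if $b_i<1$, $\kappa_i>0$ and $D_i(k)>0$ for all real $k$. The last condition is the irreducibility of Beiglböck and Juillet (2016). It says that the noise can carry the return across any given level. Non-degeneracy depends only on $\beta_i$ and the marginals. It holds for an elliptical Student distribution with correlation in $(0,1)$, and for a Student factor with independent Student noise of the same index.

Now fix the betas and all the marginal distributions. A *compatible model* is any joint distribution that has these marginals and satisfies (3). Statements about a coefficient refer to models in which the limit (1) exists. The answers involve the function

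$$
h(p,m)=p^{1/q}(1-m)^{1/\nu}+(1-p)^{1/q}m^{1/\nu},\qquad 0\le p,m\le1.
$$

We begin with one asset and drop its index.

**Theorem 1 (an asset and the factor).** *Let $\underline\lambda$ and $\overline\lambda$ be the unique solutions in $[0,1]$ of*

$$
\max_{0\le p\le\underline\lambda}h(p,\underline\lambda-p)=b,\qquad\qquad \overline\lambda-\kappa^{1/\nu}(1-\overline\lambda)^{1/q}=b. \tag{6}
$$

*Every compatible model satisfies $\underline\lambda\le\lambda\le\overline\lambda$. If the asset is non-degenerate, every value in $[\underline\lambda,\overline\lambda]$ is attained by a compatible model. Moreover, with $r=\max(\nu,q)$,*

$$
\tfrac12b^r\le1-\sqrt{1-b^r}\le\underline\lambda\le b^r. \tag{7}
$$

*For $\nu=2$ we have $\underline\lambda=1-\sqrt{1-b^2}$. For $\nu>2$ we have $\underline\lambda/b^\nu\to1$ as $b\to0$.*

Thus a positive beta and comparable tails force a positive tail dependence, whatever the noise. For $\nu\ge2$, half the value (2) is a guaranteed lower bound, and the constant one half cannot be improved at $\nu=2$. On the other side, $\overline\lambda\ge b$, which is much larger than $b^\nu$ when $b$ is small.

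Formula (2) is recovered when the noise is negligible during large moves of the factor. Let

$$
d=\limsup_{t\to\infty}\frac{E[\,|X-\beta Y|\mid Y>t]}{l\,E[Y\mid Y>t]} .
$$

Then every compatible model obeys

$$
|\lambda-b^\nu|\le \nu d/2. \tag{8}
$$

Independent noise is one case in which $d=0$.

We turn next to two assets. The rule $\lambda_{12}=\min\{\lambda_1,\lambda_2\}$ is replaced by the following.

**Theorem 2 (two assets).** *Suppose that $b_1\le b_2$. With all variables ranging over $[0,1]$, define*

$$
\Lambda_-=\min\{m_1+m_2:\ h(p,m_1)\ge b_1,\ h(1-p,m_2)\ge b_2\},
$$

$$
\Lambda_+=\max\big\{1-\delta:\ h(p,\delta)\ge b_2,\ (1-p)^{1/q}\big(\delta^{1/\nu}+\kappa_1^{1/\nu}\big)\ge b_2-b_1\big\}.
$$

*Every compatible model satisfies $\Lambda_-\le\lambda_{12}\le\Lambda_+$. If both assets are non-degenerate, every value in $[\Lambda_-,\Lambda_+]$ is attained.*

For $\nu=2$, the lower bound has a geometric form. Put $b_i=\cos\alpha_i$ with $0\le\alpha_i<\pi/2$. Then $\Lambda_-=1-\sin(\alpha_1+\alpha_2)$ if $\alpha_1+\alpha_2\le\pi/2$, and $\Lambda_-=0$ otherwise.

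Two assets can therefore both be tail dependent on the market without being tail dependent on each other, because they can react to different market crashes. There is only limited room for this.

**Theorem 3 (many assets).** *Consider $N$ non-degenerate assets.*

*(i) There is a compatible model with $\lambda_{ij}=0$ for all $i\ne j$ if and only if*

$$
\sum_{i=1}^N b_i^{\,q}\le1. \tag{9}
$$

*(ii) Every compatible model satisfies*

$$
\sum_{i<j}\lambda_{ij}\ \ge\ \sup_{\gamma>0}\left\{\frac{(\sum_ib_i)^\nu}{\Sigma(\gamma)^{\nu-1}}-N\gamma\right\},\qquad \Sigma(\gamma)=\sum_{k=0}^{N-1}(\gamma+k)^{-1/(\nu-1)}. \tag{10}
$$

*When the $b_i$ are all equal, this bound is attained.*

It remains to consider rapidly varying factors, such as the Gaussian, for which Malevergne and Sornette give $\lambda=0$. An exponential factor is already known to provide exceptions (Krupskii, Huser and Genton 2018). Under (3) alone, the range is again an explicit interval.

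**Theorem 4 (rapidly varying factors).** *Let $X$ and $Y$ be integrable, have continuous distribution functions and satisfy (3). Suppose that $G>0$ and $G(st)/G(t)\to0$ for all $s>1$. Suppose also that $D>0$ everywhere and that, as $u\to1$,*

$$
\frac{F_X^{-1}(u)}{F_Y^{-1}(u)}\to l,\qquad \frac{-F_X^{-1}(1-u)}{F_Y^{-1}(u)}\to l',\qquad \frac{-F_Y^{-1}(1-u)}{F_Y^{-1}(u)}\to a',
$$

*with $\beta<l<\infty$ and $\beta a'<l'<\infty$. Then the values of $\lambda$ over compatible models form exactly the interval*

$$
[0,\lambda_\infty],\qquad \lambda_\infty=\frac{\beta+l'}{l+l'} .
$$

For standard normal marginals and slope $\rho\in(0,1)$, the range is $[0,(1+\rho)/2]$. So, for non-degenerate assets, a power-law factor makes tail dependence unavoidable, while a rapidly varying factor leaves it possible but not necessary.

The proofs are in the appendices. Appendix A reduces the bounds to a moment problem. Appendix B shows how to realize solutions of that problem with the prescribed marginals. Appendix C solves the moment problem, and Appendix D proves Theorem 4.

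## 3. Practical implementation and consequences

The lower bound in (6) uses exactly the inputs of (2): a regression slope, a tail index and a quantile ratio. The upper bound also requires the constants of the opposite tails. Both are continuous in $(b,\kappa,\nu)$, so consistent estimates of the inputs give consistent estimates of the interval. By Theorem 1, no further knowledge of non-degenerate marginals can narrow it.

The interval can be wide. Take $\nu=3$, $b=1/2$ and symmetric tails. Equations (6) give approximately $[0.10,\,0.81]$. Independent noise gives $0.125$, and the elliptical Student distribution gives $0.3125$. The value (2) lies near the optimistic end of the range.

This matters for stock selection. The lower-tail coefficients tabulated by Malevergne and Sornette (2002) run from $0.04$ to $0.17$. If $b^\nu=0.04$ and $\nu\ge2$, then $\overline\lambda\ge b\ge0.2$, which exceeds every entry of their table. Their ranking of stocks thus relies on information about the noise beyond (3). Inequality (8) identifies a quantity to check, namely the mean absolute residual on the days of large market moves.

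Other conclusions hold whatever the noise. Consider a portfolio with weights $w_i\ge0$ whose tails satisfy (4). Its beta is $\sum w_i\beta_i$. Expected shortfall is subadditive and is asymptotically $q$ times the quantile, so the quantile ratio of the portfolio is at most $\sum w_il_i$. Its normalized beta is therefore at least $\min_ib_i$. Since $\underline\lambda$ increases with $b$,

$$
\lambda_{\rm portfolio}\ge\underline\lambda\big(\min_ib_i\big).
$$

No long-only diversification can go below the floor of the best single stock.

Condition (9) is equally easy to use. For $\nu=3$, it says that the square roots of the values $b_i^\nu$ sum to at most one. If we take $\nu=3$ for illustration, the tabulated lower-tail values give a sum of about $0.87$ for the four stocks of the authors' prudent portfolio $P_1$, and about $1.52$ for those of $P_2$. The first group could be pairwise tail independent. The second could not, under any noise satisfying (3).

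In a large market, the mutual dependence cannot be diluted. For $\nu>2$, take $\gamma=1$ in (10) and bound $\Sigma(1)$ by $\int_0^Nx^{-1/(\nu-1)}dx$. With $\bar b$ the average of the $b_i$, the average of the $\lambda_{ij}$ is then at least

$$
2\left(\frac{\nu-2}{\nu-1}\right)^{\nu-1}\bar b^{\,\nu}-\frac{2}{N-1}.
$$

As a final remark, the bounds of Theorems 1–3 use the regression only in the tails. Their proofs need no more than $E[X_i-\beta_iY;\ \pm Y>t]=o(tG(t))$. They also hold for degenerate assets, although we do not claim that they are sharp there. We have not determined the exact minimum of $\sum_{i<j}\lambda_{ij}$ for unequal $b_i$, except when it is zero.

## Appendix A. Reduction to a moment problem

We use the theorems of Karamata and Potter on regular variation (Bingham, Goldie and Teugels 1987, Section 1.5). Call a random vector $V=(V_1,\dots,V_N)$ *admissible* if

$$
EV_i=b_i,\qquad EV_{i+}^\nu\le1,\qquad EV_{i-}^\nu\le\kappa_i\qquad\text{for all }i.
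$$

The factor itself may be counted as an asset, with $\beta=l=b=1$, $\kappa=0$ and $V=1$.

**Lemma 1.** *For every compatible model there is an admissible $V$ such that*

$$
E\min(V_{i+},V_{j+})^\nu\le\lambda_{ij}\le1-E(V_{j+}^\nu-V_{i+}^\nu)_+ . \tag{11}
$$

*In particular, $\lambda_i=E\min(1,V_{i+}^\nu)$. If the limit (1) does not exist, (11) holds for some number between its lower and upper limits.*

*Proof.* For $t\ge1$ and $T>1$, define measures on the nonzero points $z=(x,y)$ of $\mathbb R^{N+1}$ by

$$
\mu_t=\frac{\Pr\{(X,Y)/t\in\cdot\}}{G(t)},\qquad \bar\mu_T=\frac1{\log T}\int_1^T\mu_t\,\frac{dt}t .
$$

Fix $\nu'\in(1,\nu)$. By (4) and Potter's bounds, $\sup_t\mu_t(|z|>s)$ is finite for every $s>0$, and is at most $Cs^{-\nu'}$ for $s\ge1$.

Prokhorov's theorem and a diagonal argument give a sequence $T_n\to\infty$ and a measure $\mu$ such that $\int f\,d\bar\mu_{T_n}\to\int f\,d\mu$ for all bounded continuous $f$ vanishing near the origin. Since $\nu'>1$, the convergence extends to $\mu$-almost everywhere continuous $f$ that vanish near the origin and grow at most linearly.

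For bounded $f$ as above and $s>0$,

$$
\int f(z/s)\,d\mu_t=\frac{G(st)}{G(t)}\int f\,d\mu_{st}.
$$

The ratio tends to $s^{-\nu}$, and replacing $t$ by $st$ does not change the limit of a logarithmic average. Hence $\mu(sB)=s^{-\nu}\mu(B)$ for Borel sets $B$. By (4),

$$
\mu(y>1)=1,\quad \mu(y<-1)=a,\quad \mu(x_i>1)=l_i^\nu,\quad \mu(x_i<-1)=c_i .
$$

No hyperplane on which a coordinate equals a nonzero constant has positive mass.

By homogeneity, in the coordinates $(x/y,y)$ the restriction of $\mu$ to $\{y>0\}$ is the product of the law of a random vector $W$ and of $\nu y^{-\nu-1}dy$. If $a>0$, the restriction to $\{y<0\}$ is likewise the product of the law of some $W'$ and of $a\nu|y|^{-\nu-1}dy$.

By (3), the functions $(x_i-\beta_iy)1_{\{\pm y>1\}}$ have zero integral under every $\mu_t$, and hence under $\mu$. This gives $EW_i=\beta_i$, and $EW_i'=\beta_i$ if $a>0$. Discarding the mass on $\{y=0\}$ and using Jensen's inequality, we obtain

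$$
l_i^\nu\ge EW_{i+}^\nu,\qquad c_i\ge EW_{i-}^\nu+aE(W'_{i+})^\nu\ge EW_{i-}^\nu+a\beta_i^\nu .
$$

So the vector with components $V_i=W_i/l_i$ is admissible.

Since $F_i^{-1}(u)\sim l_iF_Y^{-1}(u)$ and the marginals are regularly varying, the probability in (1) has the same lower and upper limits as $\mu_t(x_i>l_i,x_j>l_j)$. The number $\mu(x_i>l_i,x_j>l_j)$ lies between these limits. Finally, $\mu(x_j>l_j)=1$ and

$$
\mu(x_i>l_i,\,x_j>l_j,\,y>0)=E\min(V_{i+},V_{j+})^\nu,
$$

$$
\mu(x_i\le l_i,\,x_j>l_j,\,y>0)=E(V_{j+}^\nu-V_{i+}^\nu)_+ .
$$

These identities give (11). ∎

## Appendix B. Construction of models with prescribed marginals

We use Strassen's (1965) theorem in the following form. Let two probability laws $\pi'$ and $\pi$ on $\mathbb R$ have the same finite mean, and suppose that $\int(x-k)_+d\pi'\le\int(x-k)_+d\pi$ for all $k$. Then there is a Markov kernel carrying $\pi'$ to $\pi$ whose mean at each point $x$ is $x$. We enlarge the probability space whenever needed.

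The next lemma shows that a model with the right tail constants can be given the exact marginal without changing its extremes.

**Lemma 2.** *Let $\pi$ be the law of a non-degenerate asset, and put $S=\beta Y$. Suppose that $E[X^*\mid Y]=S$ and that $X^*$ has the same constants $l$ and $c$ in (4) as $\pi$. Then there is an $X$ with law $\pi$ such that $E[X\mid Y]=S$ and*

$$
\Pr\{|X-X^*|>\eta t\}=o(G(t))\qquad\text{for every }\eta>0. \tag{12}
$$

*Proof.* Let $D$ be the function of Section 2 for $\pi$, and let $D^*$ be the same function for $X^*$. The function $D$ is continuous and positive. By (5), $D^*(k)/D(k)\to1$ as $|k|\to\infty$.

*Step 1: reducing the noise at moderate sizes.* Put $\varepsilon=X^*-S$, so that $\Pr\{|\varepsilon|>t\}=O(G(t))$. Define

$$
Z_T=E\big[\varepsilon\mid Y,\ \varepsilon1_{\{|\varepsilon|>T\}}\big].
$$

Then $E[Z_T\mid Y]=0$. We have $Z_T=\varepsilon$ on $\{|\varepsilon|>T\}$ and $|Z_T|\le T$ elsewhere, so $|Z_T-\varepsilon|\le2T$. Also,

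$$
E[|Z_T|;|\varepsilon|\le T]=E\big|E[\varepsilon1_{\{|\varepsilon|\le T\}}\mid Y]\big|\le E[|\varepsilon|;|\varepsilon|>T],
$$

because $E[\varepsilon\mid Y]=0$. Hence $E|Z_T|\to0$ as $T\to\infty$. By Jensen's inequality,

$$
D_T(k):=E(S+Z_T-k)_+-E(S-k)_+\le\min\{D^*(k),E|Z_T|\}.
$$

Choose $0=K_0<K_1<K_2<\cdots\to\infty$ such that $D^*(k)\le(1+2^{-n-1})D(k)$ for $|k|\ge K_n$ and $n\ge1$. Choose $T_n$ such that $E|Z_{T_n}|\le\frac12\min_{|k|\le K_n}D(k)$. Set

$$
X'=S+\sum_{j\ge1}2^{-j}Z_{T_j}.
$$

The series converges in $L^1$, and $E[X'\mid Y]=S$. For $K_n\le|k|<K_{n+1}$, convexity gives

$$
E(X'-k)_+-E(S-k)_+\le\sum_j2^{-j}D_{T_j}(k)\le\big[(1-2^{-n})(1+2^{-n-1})+2^{-n-1}\big]D(k)\le D(k).
$$

So Strassen's theorem applies to the law of $X'$ and $\pi$.

*Step 2: $X'$ has the same extremes as $X^*$.* In the series $X'-X^*=\sum_j2^{-j}(Z_{T_j}-\varepsilon)$, the sum of the first $n$ terms is bounded. The remainder $R_n$ is $2^{1-n}$ times a convex combination of $-\varepsilon$ and the $Z_{T_j}$. Therefore $E(|R_n|-s)_+\le E(2^{1-n}|\varepsilon|-s)_+$ for $s>0$.

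By Markov's inequality and Karamata's theorem,

$$
\limsup_{t\to\infty}\frac{\Pr\{|X'-X^*|>\eta t\}}{G(t)}\le\limsup_{t\to\infty}\frac{4E(2^{1-n}|\varepsilon|-\eta t/4)_+}{\eta t\,G(t)}\le C(2^n\eta)^{-\nu},
$$

where $C$ does not depend on $n$. Letting $n\to\infty$ proves (12) with $X'$ in place of $X$. In particular, $X'$ has the tail constants $l$ and $c$.

*Step 3: fitting the marginal.* Draw $X$ from Strassen's kernel at the point $X'$, independently of everything else given $X'$. Then $X$ has law $\pi$ and $E[X\mid X',Y]=X'$, so $E[X\mid Y]=S$. The martingale property gives

$$
\Delta(k):=E(X-k)_+-E(X'-k)_+=E\big[(X-k)_+1_{\{X'\le k\}}+(k-X)_+1_{\{X'>k\}}\big].
$$

The variables $X$ and $X'$ have the same mean and the same tail constants. Hence $\Delta(k)=o(|k|G(|k|))$ as $|k|\to\infty$.

Fix $M>\eta$, and suppose that $|X-X'|>\eta t$ and $\max(|X|,|X'|)\le Mt$. The levels $k$ between $X'$ and $X$ with $|k|\ge\eta t/4$ then form a set of length at least $\eta t/2$. The integral of $|X-k|$ over this set is at least $\eta^2t^2/8$. So this event has probability at most

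$$
\frac8{\eta^2t^2}\int_{\eta t/4\le|k|\le Mt}\Delta(k)\,dk=o(G(t)).
$$

The event $\max(|X|,|X'|)>Mt$ has probability at most $CM^{-\nu}G(t)$ for large $t$, with $C$ independent of $M$. Let $M\to\infty$ and combine with Step 2. ∎

**Lemma 3.** *Suppose that each asset is non-degenerate or is the factor itself. Let $V$ be admissible and take finitely many values. Then there is a compatible model in which, for all $i\ne j$,*

$$
\lambda_{ij}=E\min(V_{i+},V_{j+})^\nu, \tag{13}
$$

*and another in which, for all $i\ne j$,*

$$
\lambda_{ij}=E\min(V_{i+},V_{j+})^\nu+\min\{1-EV_{i+}^\nu,\ 1-EV_{j+}^\nu\}. \tag{14}
$$

*Proof.* Take $V$ independent of $Y$. Let $\xi_i$ and $\xi_i'$ be copies of $Y_+-EY_+$, independent of $(Y,V)$. For (13), take all these copies independent. For (14), do the same except that $\xi_1=\dots=\xi_N$. Put

$$
X_i^*=l_iV_iY_+-\beta_iY_-+l_i(1-EV_{i+}^\nu)^{1/\nu}\xi_i-l_i(\kappa_i-EV_{i-}^\nu)^{1/\nu}\xi_i' .
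$$

Then $E[X_i^*\mid Y]=\beta_iY$, and $X_i^*=Y$ when asset $i$ is the factor.

The vector $X^*$ is a finite sum of independent regularly varying vectors. Two of them are of order $t$ together with probability $O(G(t)^2)$, so their limit measures add (Resnick 2007, Section 7.3). It follows that $X_i^*$ has the tail constants $l_i$ and $c_i$. It also follows that $\Pr\{X_i^*>l_it,X_j^*>l_jt\}/G(t)$ tends to (13) or (14), respectively.

Apply Lemma 2 to each asset other than the factor. The events $\{X_i>l_it\}$ and $\{X_i^*>l_it\}$ can differ only if $|X_i-X_i^*|>\eta t$ or $|X_i^*-l_it|\le\eta t$. Letting $t\to\infty$ and then $\eta\to0$ shows that they differ with probability $o(G(t))$. The coefficients are therefore unchanged. ∎

A mixture of two compatible models is compatible, and its coefficients are the corresponding mixtures of theirs. The attainable values thus form an interval, and it suffices to attain its endpoints.

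## Appendix C. Proofs of Theorems 1–3

Let $V$ be admissible, and let $A$ be an event of probability $p$. Put $m=E[V_{i+}^\nu;A^c]$. Hölder's inequality on $A$ and on $A^c$ gives

$$
b_i\le EV_{i+}\le h(p,m). \tag{15}
$$

In the constructions below, values assigned on null events are ignored.

**Proof of Theorem 2.** We allow the second asset to be the factor. The extrema $\Lambda_\pm$ are reached, since the constraint sets are compact and nonempty.

*Lower bound.* Take $V$ from Lemma 1. Set $A=\{V_1>V_2\}$, $p=\Pr(A)$, $m_1=E[V_{1+}^\nu;A^c]$ and $m_2=E[V_{2+}^\nu;A]$. By (15), $h(p,m_1)\ge b_1$ and $h(1-p,m_2)\ge b_2$. By (11), $\lambda_{12}\ge m_1+m_2\ge\Lambda_-$.

*Attainment of the lower bound.* Take a minimizer $(p,m_1,m_2)$ and an event $A$ of probability $p$. Let

$$
V_1=\frac{b_1}{h(p,m_1)}\left[\Big(\frac{1-m_1}p\Big)^{1/\nu}1_A+\Big(\frac{m_1}{1-p}\Big)^{1/\nu}1_{A^c}\right].
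$$

Define $V_2$ in the same way, with $(b_2,1-p,m_2,A^c)$ in place of $(b_1,p,m_1,A)$. This vector is admissible, and $E\min(V_1,V_2)^\nu\le m_1+m_2$. The model (13) has $\lambda_{12}\le\Lambda_-$, and so equality holds.

*Upper bound.* Take $V$ from Lemma 1. Introduce an event $B$ whose conditional probability given $V$ is $1$ if $V_1\le0$, is $1-V_1/V_2$ if $0<V_1<V_2$, and is $0$ otherwise. Put $p=1-\Pr(B)$ and $\delta=E[V_{2+}^\nu;B]$. Checking the three cases gives

$$
E[V_{2+};B]=E(V_{2+}-V_{1+})_+,\qquad \delta\le E(V_{2+}^\nu-V_{1+}^\nu)_+ .
$$

Thus $\lambda_{12}\le1-\delta$ by (11), and $h(p,\delta)\ge b_2$ by (15). Since $V_{1-}$ vanishes outside $B$, Hölder's inequality yields

$$
b_2-b_1\le E[V_{2+};B]+E[V_{1-};B]\le(1-p)^{1/q}\big(\delta^{1/\nu}+\kappa_1^{1/\nu}\big).
$$

Hence $\lambda_{12}\le\Lambda_+$.

*Attainment of the upper bound.* If $b_1=b_2$, the constant choice $V_1=V_2=b_1$ in (14) gives $\lambda_{12}=1$. Otherwise take a maximizer $(p,\delta)$, which must have $p<1$, and an event $B$ of probability $1-p$. Put $R=\min\{b_2,(1-p)^{1/q}\delta^{1/\nu}\}$ and

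$$
V_2=\frac R{1-p}1_B+\frac{b_2-R}p1_{B^c},\qquad V_1=V_2-\frac{b_2-b_1}{1-p}1_B .
$$

If $p=0$, the first constraint forces $R=b_2$, so the means are $b_2$ and $b_1$ in all cases.

We have $E[V_2^\nu;B]\le\delta$. The first constraint gives $b_2-R\le p^{1/q}(1-\delta)^{1/\nu}$, so $E[V_2^\nu;B^c]\le1-\delta$. The second gives $(b_2-b_1-R)_+\le(1-p)^{1/q}\kappa_1^{1/\nu}$, so $EV_{1-}^\nu\le\kappa_1$. Finally, $V_{1+}\le V_2$, with equality outside $B$. The vector is therefore admissible, and the model (14) has

$$
\lambda_{12}=1-E(V_2^\nu-V_{1+}^\nu)\ge1-\delta=\Lambda_+ .\qquad∎
$$

*The case $\nu=2$.* Write $p=\cos^2\theta$ and $m_i=\sin^2\phi_i$, with angles in $[0,\pi/2]$. The constraints defining $\Lambda_-$ become $|\theta-\phi_1|\le\alpha_1$ and $|\pi/2-\theta-\phi_2|\le\alpha_2$. They imply $\phi_1+\phi_2\ge\omega:=\pi/2-\alpha_1-\alpha_2$. If $\omega\ge0$, then

$$
m_1+m_2=1-\cos(\phi_1+\phi_2)\cos(\phi_1-\phi_2)\ge1-\cos\omega,
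$$

with equality at $\phi_1=\phi_2=\omega/2$ and $\theta=\alpha_1+\omega/2$. If $\omega<0$, the choice $\phi_1=\phi_2=0$, $\theta=\alpha_1$ is feasible.

**Proof of Theorem 1.** By Hölder's inequality, $h\le1$, with equality exactly when $p+m=1$. The function $h$ is also concave. So $H(s)=\max_{p+m=s}h(p,m)$ is continuous and concave on $[0,1]$, with $H(0)=0$ and a unique maximum $H(1)=1$. It is therefore strictly increasing. The left side of the second equation in (6) is strictly increasing too, from $-\kappa^{1/\nu}$ to $1$. Both equations thus have unique solutions.

Apply Theorem 2 with the factor as second asset, so that $b_2=1$. In $\Lambda_-$ this forces $m_2=p$, whence

$$
\Lambda_-=\min\{p+m:h(p,m)\ge b\}=\underline\lambda .
$$

In $\Lambda_+$ it forces $\delta=1-p$. The remaining constraint becomes $p-\kappa^{1/\nu}(1-p)^{1/q}\le b$, whence $\Lambda_+=\overline\lambda$.

The pairs $(p,m)=(0,b^\nu)$ and $(b^q,0)$ are feasible, so $\underline\lambda\le b^r$. The function $h$ is unchanged when $(p,q)$ and $(m,\nu)$ are exchanged, so for the rest of (7) we may assume $\nu\ge2$. Let $(p,m)$ be a minimizer, and put $s=p+m=\underline\lambda$. Jensen's inequality for the power $\nu/2$, followed by Cauchy–Schwarz, gives

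$$
b^{\nu/2}\le h(p,m)^{\nu/2}\le\sqrt{p(1-m)}+\sqrt{m(1-p)}\le\sqrt{s(2-s)} .
$$

This proves (7). For $\nu=2$, the last two inequalities are equalities when $p=m$, so $H(s)=\sqrt{s(2-s)}$. For $\nu>2$, the inequalities $b\le s^{1/\nu}+s^{1/q}$ and $s\le b^\nu$ give $s\ge b^\nu(1+b^{\nu-2})^{-\nu}$, and so $s/b^\nu\to1$. ∎

**Proof of (8).** Integrating $|x-\beta y|1_{\{y>1\}}$ in the proof of Lemma 1, and using $E[Y\mid Y>t]\sim qt$, gives $E|V-b|\le d$. Since $EV=b$, both $E(V-b)_+$ and $E(V-b)_-$ are at most $d/2$. The function $v\mapsto\min(1,v_+^\nu)$ is nondecreasing and $\nu$-Lipschitz, and its expectation at $V$ is $\lambda$. ∎

**Proof of Theorem 3.** (i) If all $\lambda_{ij}$ vanish, (11) shows that the events $\{V_i>0\}$ are disjoint up to null sets. Hölder's inequality gives $b_i^q\le\Pr\{V_i>0\}$, and (9) follows.

Conversely, assume (9) and choose disjoint events $A_i$ of probabilities $b_i^q$. The variables $V_i=b_i^{1-q}1_{A_i}$ satisfy $EV_i=b_i$ and $EV_i^\nu=1$. Apply (13).

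(ii) Let $U_0\ge\dots\ge U_{N-1}$ be the $V_{i+}$ arranged in decreasing order, and put $v_k=EU_k$. By (11), $\sum_{i<j}\lambda_{ij}\ge\sum_kk\,EU_k^\nu$. Admissibility gives $\sum_kEU_k^\nu\le N$ and $\sum_kv_k\ge\sum_ib_i$. By the inequalities of Jensen and Hölder,

$$
N\gamma+\sum_{i<j}\lambda_{ij}\ge\sum_k(\gamma+k)v_k^\nu\ge\frac{(\sum_kv_k)^\nu}{\Sigma(\gamma)^{\nu-1}} . \tag{16}
$$

This proves (10).

Now let all $b_i=b$. If $Nb^q\le1$, part (i) makes the left side of (10) zero, and the expression in braces tends to zero as $\gamma\to0$. If $Nb^q>1$, set

$$
v_k=Nb\,(\gamma+k)^{-1/(\nu-1)}/\Sigma(\gamma).
$$

The sum $\sum_kv_k^\nu$ tends to $(Nb)^\nu>N$ as $\gamma\to0$, and to $Nb^\nu<N$ as $\gamma\to\infty$. Choose $\gamma$ so that it equals $N$. A uniformly random permutation of $(v_0,\dots,v_{N-1})$ is then admissible, and the model (13) gives equality throughout (16). ∎

## Appendix D. Proof of Theorem 4

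Put $S=\beta Y$, and let $\pi$ be the law of $X$. For $0<l_1<l<l_2$ and large $k$, the quantile ratio gives $G(k/l_1)\le\Pr\{X>k\}\le G(k/l_2)$. The same holds for $-X$, with $l'$ in place of $l$. Both tails of $X$ are therefore rapidly varying, and each tail of $S$ is negligible compared with the corresponding tail of $X$. Hence, as $k\to\infty$,

$$
D(k)\sim E(X-k)_+,\qquad D(-k)\sim E(-k-X)_+ . \tag{17}
$$

We also use the fact that any rapidly varying tail $\bar F$ satisfies $\int_t^\infty\bar F=o(t\bar F(t))$.

*Upper bound.* Put $t=F_Y^{-1}(u)$, $x=F_X^{-1}(u)$ and $x'=-F_X^{-1}(1-u)$. For $u$ near $1$,

$$
(x+x')1_{\{X>x\}}\le X+x'+(-x'-X)_+ .
$$

Taking expectations given $Y>t$ yields

$$
(x+x')\Pr\{X>x\mid Y>t\}\le\beta E[Y\mid Y>t]+x'+\frac{E(-x'-X)_+}{1-u}=\beta t+x'+o(t).
$$

Thus $\lambda\le\lambda_\infty$.

*A completion principle.* Suppose that $E[X'\mid Y]=S$ and

$$
E(X'-k)_+-E(S-k)_+\le D(k)\qquad\text{for all }k. \tag{18}
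$$

Let $\Phi$ be an event of probability less than one such that the measure $\Pr\{X'\in\cdot\,,\Phi\}$ is at most $\pi$. Subtract this measure from both laws, and apply Strassen's theorem to the normalized remainders. This gives a compatible model in which $X=X'$ on $\Phi$.

*Attainment of $\lambda_\infty$.* Let $Q=F_X^{-1}(F_Y(Y))$. It has law $\pi$, and $Q/Y\to l$ as $Y\to\infty$, outside a null set. Choose $T_0>0$ such that $Q\ge S$ on $\{Y>T_0\}$. For $0<\theta<\lambda_\infty$ and $T\ge T_0$, put $L_\theta=(S-\theta Q)/(1-\theta)$ and

$$
D_{\theta,T}(k)=E\big[\theta(Q-k)_++(1-\theta)(L_\theta-k)_+-(S-k)_+;\ Y>T\big].
$$

The integrand lies between $0$ and $2|Q-S|$. So $D_{\theta,T}$ decreases to zero as $T\to\infty$, uniformly in $k$.

For $k<0$, we have $D_{\theta,T}(k)=(1-\theta)E[(k-L_\theta)_+;Y>T]$. As $Y\to\infty$, the ratio $-L_\theta/Y$ tends to $(\theta l-\beta)/(1-\theta)$, which is less than $l'$. By rapid variation and (17), $D_{\theta,T_0}(k)=o(D(k))$ as $k\to-\infty$.

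By (17) again, there is a $K$ such that $\lambda_\infty E(X-k)_+\le D(k)$ for $k\ge K$. Take $\theta_n\uparrow\lambda_\infty$. Since $D$ is continuous and positive, the preceding estimates allow us to choose $T_n\uparrow\infty$ with $D_{\theta_n,T_n}\le2^{-n}D$ on $(-\infty,K]$.

Set $X'=S$ on $\{Y\le T_1\}$. On $\{T_n<Y\le T_{n+1}\}$, set $X'=Q$ with conditional probability $\theta_n$, and $X'=L_{\theta_n}$ otherwise. Let $\Phi$ be the event that $Q$ is selected. Then $E[X'\mid Y]=S$.

For $k\le K$, condition (18) follows by summing over $n$. For $k\ge K$, its left side is at most $\lambda_\infty E(Q-k)_+\le D(k)$, because $L_{\theta_n}\le S$. In the completed model, $X$ and $Y$ have the same rank on $\Phi$, and $\Pr\{\Phi\mid Y>t\}\to\lambda_\infty$. Together with the upper bound, this gives $\lambda=\lambda_\infty$.

*Attainment of zero.* Choose $0<x_1<x_2<\cdots\to\infty$ such that

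$$
\Pr\{S>k\}\le2^{-n-2}\Pr\{X>k\}\ \text{ for }k\ge x_n,\qquad \Pr\{X>x_{n+1}\}\le\tfrac12\Pr\{X>x_n\}.
$$

Put $\psi=2^{-n}$ on $(x_n,x_{n+1}]$. For $k$ in this interval,

$$
\int_k^\infty\psi\,d\pi\ge2^{-n-1}\pi\big((k,x_{n+2}]\big)\ge\Pr\{S>k\}.
$$

Integration gives $\int(x-k)_+\psi\,d\pi\ge E(S-k)_+$ for $k\ge x_1$.

For $T>x_1$, let $\pi_T=(1-\psi)1_{\{x>T\}}\pi$. Its mass $\eta_T$ and first moment $M_T$ tend to zero as $T\to\infty$. Fix $K>x_1$ such that $B=\{|S|\le K-1\}$ has probability $p_0>0$.

Outside $B$, set $X'=S$. On $B$, let an event $\Phi$ occur with conditional probability $\eta_T/p_0$, independently of $Y$. On $\Phi$, draw $X'$ independently from $\pi_T/\eta_T$. On $B\setminus\Phi$, set

$$
X'=\frac{S-M_T/p_0}{1-\eta_T/p_0}.
$$

Then $E[X'\mid Y]=S$. For large $T$, we have $|X'|\le K$ on $B\setminus\Phi$ and $E|X'-S|\le\min_{|k|\le K}D(k)$. So (18) holds for $|k|\le K$. For $k<-K$, its left side is zero. For $k>K$,

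$$
E(X'-k)_+=E(S-k)_++\int(x-k)_+\,d\pi_T\le E(X-k)_+ .
$$

The completion principle therefore applies. In the resulting model, $Y$ is bounded on $\Phi$. For $x>T$,

$$
\Pr\{X>x,\Phi^c\}=\int_x^\infty\psi\,d\pi=o(\Pr\{X>x\}).
$$

Hence $\lambda=0$. Mixtures of the two models give all intermediate values. ∎

## References

Basrak, B. and J. Segers (2009). Regularly varying multivariate time series. *Stochastic Processes and their Applications* 119, 1055–1080.

Beiglböck, M. and N. Juillet (2016). On a problem of optimal transport under marginal martingale constraints. *Annals of Probability* 44, 42–106.

Bingham, N. H., C. M. Goldie and J. L. Teugels (1987). *Regular Variation*. Cambridge University Press.

Boulin, A. and A. Bücher (2025). Structured linear factor models for tail dependence. arXiv:2507.16340.

Cai, J.-J., J. H. J. Einmahl, L. de Haan and C. Zhou (2015). Estimation of the marginal expected shortfall: the mean when a related variable is extreme. *Journal of the Royal Statistical Society B* 77, 417–442.

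Engelke, S., T. Opitz and J. Wadsworth (2019). Extremal dependence of random scale constructions. *Extremes* 22, 623–666.

Harremoës, P. and I. Vajda (2011). On pairs of $f$-divergences and their joint range. *IEEE Transactions on Information Theory* 57, 3230–3235.

Hult, H. and F. Lindskog (2002). Multivariate extremes, aggregation and dependence in elliptical distributions. *Advances in Applied Probability* 34, 587–608.

Krupskii, P., R. Huser and M. G. Genton (2018). Factor copula models for replicated spatial data. *Journal of the American Statistical Association* 113, 467–479.

Malevergne, Y. and D. Sornette (2002). Hedging extreme co-movements. arXiv:cond-mat/0205636.

Malevergne, Y. and D. Sornette (2004). How to account for extreme co-movements between individual stocks and the market. *Journal of Risk* 6(3), 71–116. Earlier version: Tail dependence of factor models, arXiv:cond-mat/0202356.

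Oh, D. H. and A. J. Patton (2017). Modeling dependence in high dimensions with factor copulas. *Journal of Business & Economic Statistics* 35, 139–154.

van Oordt, M. R. C. and C. Zhou (2019). Estimating systematic risk under extremely adverse market conditions. *Journal of Financial Econometrics* 17, 432–461.

Resnick, S. I. (2007). *Heavy-Tail Phenomena*. Springer.

Sason, I. (2016). On the Rényi divergence, joint range of relative entropies, and a channel coding theorem. *IEEE Transactions on Information Theory* 62, 23–34.

Strassen, V. (1965). The existence of probability measures with given marginals. *Annals of Mathematical Statistics* 36, 423–439.

Tsybakov, A. B. (2009). *Introduction to Nonparametric Estimation*. Springer.

Yule, G. U. (1897). On the theory of correlation. *Journal of the Royal Statistical Society* 60, 812–854.

Zhang, X., J. Blanchet, Y. Marzouk, V. A. Nguyen and S. Wang (2023). Wasserstein-based minimax estimation of dependence in multivariate regularly varying extremes. arXiv:2312.09862.
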